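\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NT}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eq}{\mathrel{=_E}}
\newcommand{\nt}{\mathsf{nt}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tpl}[1]{\langle #1\rangle}

\title{A Short Proof for $E$-Generalization Using Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Burghardt's theorem that two ground terms with
regular congruence classes have a regular complete set of
$E$-generalizations. The proof cuts and pastes derivations. It needs
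neither normal forms nor universal substitutions, because the occurrences
of a variable are only required to stand for congruent terms. The same
relaxation improves the time bound from $\OO(g^2+g^{n+1})$ to
$\OO(g^2+g^n)$, where $g$ is the size of the input grammar and $n$ is the
number of its auxiliary nonterminals.
\end{abstract}

\section{Introduction}

To learn from examples given as terms, one looks for a pattern of which
they are all instances. Plotkin and Reynolds \cite{Plo70,Rey70} showed how
to find the most specific such pattern. \emph{$E$-generalization} admits
patterns that match the examples only modulo a set $E$ of background
equations. For example, given the equations for addition, $x+x$
generalizes $s^2(0)$ and $s^6(0)$, and so reveals that both numbers are
even.

Heinz \cite{Hei95} proposed to represent the usually infinite sets of
$E$-generalizations by regular tree grammars. Her method, as described
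and refined in \cite{BH96}, first builds a product grammar with one
variable for each pair of nonterminals. It then adds shared variables
where the languages concerned have common members. Burghardt
\cite[Sect.~3.1]{Bur05} rebuilt the method from standard grammar
operations and proved the following theorem (Thm.~7 of the journal
version).
\begin{quote}
Let a grammar with $g$ alternatives generate the congruence classes of
ground terms $t_1$ and $t_2$, and let all but $n$ of its nonterminals
represent congruence classes. Then there are substitutions
$\tau_1,\tau_2$, obtained from the grammar, such that the terms $t$ over
their domain with $t\tau_1\eq t_1$ and $t\tau_2\eq t_2$ form a complete
set of $E$-generalizations. A grammar for this set can be computed in
time $\OO(g^2+g^{n+1})$.
\end{quote}
His proof defines normal forms of terms and substitutions, shows that
normalization preserves membership in every language of the grammar, and
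deduces that $\tau_1,\tau_2$ are \emph{universal}. It then applies the
inverse substitutions to the grammar and intersects the results. Later
work treats prescribed substitutions \cite{Bur17}, e-graphs \cite{CKN23},
and finite algebras with a fixed number of variables \cite{Ant24}; see
\cite{CK23} for a survey. We know of no later proof of the theorem.
Determinizing the grammar would give its qualitative part, but not the
time bound: with a ternary symbol, the subset construction can have cubic
size already for $n=1$.

In this article, we prove the theorem directly on derivations. The shape
of our result grammar is Burghardt's: it is a product, and its variables
are named by pairs of sets of nonterminals. Naming variables by pairs goes
back to \cite{Plo70,Rey70}, and keeping only maximal sets to \cite{BH96}.
What is new is that the nonterminals in such a set need not generate a
common term. It is enough that their languages meet a common congruence
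class. Each class named in the grammar then contributes a single set,
which is found by pairwise intersections. No term has to be normalized or
tested for membership, and the exponent $n+1$ drops to $n$.

Section~\ref{sec:def} fixes notation. Section~\ref{sec:core} contains the
whole proof. In Sect.~\ref{sec:orig}, we check that it also covers
Burghardt's own choice of $\tau_1,\tau_2$. Section~\ref{sec:concl}
concludes.

\section{Definitions}\label{sec:def}

We write $\var(t)$ for the set of variables of a term $t$, and $t\sigma$
for its instance under a substitution $\sigma$. For a set $E$ of
equations, $(\eq)$ is the least congruence containing all their instances;
it is closed under substitution. For a ground term $t$, let $[t]_E$ be the
set of ground terms congruent to $t$, and let
\[
[t]_E^\sigma=\{t'\mid \var(t')\subseteq\mathrm{dom}\,\sigma,\
t'\sigma\eq t\}.
\]

A regular tree grammar $\G$ has a finite set $\NT$ of nonterminals and
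finitely many \emph{alternatives} $N::=f(M_1,\dots,M_m)$ with
$N,M_j\in\NT$. Their number is $\#\G$. A \emph{derivation} of $t$ from $N$
attaches a nonterminal to each position of $t$, and $N$ to the root, such
that each position forms an alternative with its symbol and its children.
The terms derivable from $N$ make up $\LL_\G(N)$, or $\LL(N)$ for short.
For a ground term $u$, put
\[
\nt(u)=\{N\in\NT\mid u\in\LL(N)\}.
\]
We call $u$ a \emph{common term} of $S\subseteq\NT$ if
$S\subseteq\nt(u)$.

Since grammars are measured by their number of alternatives, arities are
taken to be bounded, and each nonterminal of the input grammar to have an
alternative. Time is measured at unit cost, and terms are stored with
shared subterms. We use two textbook facts
\cite[Sect.~1.3, 1.7]{CDG99}.
\begin{itemize}
\item \emph{Product.} The grammar $\G\times\G'$ has the alternative
\[
\tpl{N,N'}::=f(\tpl{M_1,M'_1},\dots,\tpl{M_m,M'_m})
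\]
for each $N::=f(M_1,\dots,M_m)$ in $\G$ and $N'::=f(M'_1,\dots,M'_m)$ in
$\G'$. Its derivations are pairs of derivations of one term, so
$\tpl{N,N'}$ generates $\LL_\G(N)\cap\LL_{\G'}(N')$.
\item \emph{Emptiness.} The nonterminals with nonempty language, and a
term for each, can be found in linear time. One counts the unmarked
arguments of each alternative and marks its left-hand side when the count
is zero.
\end{itemize}

\section{$E$-Generalization}

\subsection{The Core Method}\label{sec:core}

\begin{definition}[$E$-Generalization \cite{BH96,Bur05}]
An \emph{$E$-generalization} of $t_1$ and $t_2$ is a term $t$ with
$t\sigma_1\eq t_1$ and $t\sigma_2\eq t_2$ for some $\sigma_1,\sigma_2$.
A set of $E$-generalizations of $t_1$ and $t_2$ is \emph{complete} if
every $E$-generalization of them has an instance in the set.
\end{definition}

Fix $E$ and a grammar $\G$. As in \cite{Bur05}, its nonterminals are
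divided into \emph{class nonterminals}, each of which generates some
congruence class $[u]_E$, and \emph{auxiliary} ones, about which nothing
is assumed. We take this division to be given with $\G$. Let $g=\#\G$, and
let $n\le g$ be the number of auxiliary nonterminals, called $n_o$ in
\cite{Bur05}.

\begin{definition}[Labels]\label{def:label}
The following sets $S$ are \emph{candidates}, and we choose a ground term
$r_S$ for each.
\begin{enumerate}
\item[(a)] For each class nonterminal $C$, the set
$S_C=\{N\mid\LL(N)\cap\LL(C)\neq\emptyset\}$, with $r_{S_C}\in\LL(C)$.
\item[(b)] Each set $S$ of auxiliary nonterminals that has a common term,
with $r_S$ such a term.
\end{enumerate}
A \emph{label} is a candidate that is not a proper subset of another one.
\end{definition}

Two congruence classes are equal or disjoint. Hence the only candidate
containing a class nonterminal $C$ is $S_C$.

\begin{lemma}[Label Properties]\label{lem:label}
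Let $S$ be a label and $u$ a ground term.
\begin{enumerate}
\item[(1)] Each $N\in S$ generates a term congruent to $r_S$.
\item[(2)] Some label contains $\nt(u)$.
\item[(3)] $\nt(r_S)\subseteq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds by definition. If a class nonterminal $C$ generates $u$, then
$\nt(u)\subseteq S_C$; otherwise $\nt(u)$ is itself a candidate. This
gives (2), and also (3) for labels of kind~(a). For kind~(b), we have
$S\subseteq\nt(r_S)\subseteq S'$ for some label $S'$ by (2), and so
$S=S'$.
\end{proof}

Take a variable $x_{S_1,S_2}$ for each pair of labels. For $i=1,2$, let
$\tau_i$ map each $x_{S_1,S_2}$ to $r_{S_i}$. Treating the variables as
constants, let $\G_i$ be $\G$ with the additional alternatives
\[
N::=x_{S_1,S_2}\qquad\text{for all labels $S_1,S_2$ and all $N\in S_i$.}
\]

\begin{theorem}[Unconstrained $E$-Generalization]\label{thm:main}
Let $t_1,t_2$ be ground terms and $N_1,N_2$ nonterminals with
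$\LL(N_i)=[t_i]_E$. Then
\[
H=[t_1]_E^{\tau_1}\cap[t_2]_E^{\tau_2}
\]
is a complete set of $E$-generalizations of $t_1$ and $t_2$, and
$\tpl{N_1,N_2}$ generates $H$ in $\G_1\times\G_2$. This grammar and
$\tau_1,\tau_2$ can be computed in time $\OO(g^2+g^n)$, with a constant
independent of $n$.
\end{theorem}

\begin{proof}
We pass between derivations in $\G$ and in $\G_i$ in two ways.
\begin{itemize}
\item \textbf{Paste.} \emph{If $t\in\LL_{\G_i}(N_i)$, then
$t\tau_i\eq t_i$.}

In a derivation of $t$, each leaf $x_{S_1,S_2}$ carries some $N\in S_i$.
By (1), we can replace it by a $\G$-derivation from $N$ of a term
congruent to $r_{S_i}$. The result derives a member of $\LL(N_i)=[t_i]_E$
that is congruent to $t\tau_i$.

\item \textbf{Cut.} \emph{Let $t\rho\in[t_i]_E$, and let $\sigma$ map each
$y\in\var(t)$ to some $x_{S_1,S_2}$ with $\nt(y\rho)\subseteq S_i$. Then
$t\sigma\in\LL_{\G_i}(N_i)$.}

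Take a $\G$-derivation of $t\rho$ from $N_i$. Wherever $t$ has a variable
$y$, the derivation carries some $N\in\nt(y\rho)$. Thus $N::=y\sigma$ is
an alternative of $\G_i$, and we replace the subderivation there by it.
\end{itemize}

Paste gives $\LL_{\G_i}(N_i)\subseteq[t_i]_E^{\tau_i}$. By (3), Cut
applies with $\rho=\tau_i$ and $\sigma$ the identity, and gives the
converse. So the product grammar generates $H$. The members of $H$ are
$E$-generalizations by definition.

For completeness, let $t\sigma_i\eq t_i$ for $i=1,2$. Since $t_i$ is
ground, we may instantiate $\sigma_i$ further so that $t\sigma_i$ is
ground. For each $y\in\var(t)$, choose labels
$S_i\supseteq\nt(y\sigma_i)$ by (2), and put $y\sigma=x_{S_1,S_2}$. Cut
with $\rho=\sigma_i$, for $i=1,2$, gives $t\sigma\in H$.

It remains to bound the time. Let $k=\max(2,n)$. Building the $k$-fold
product $\G^k$ factor by factor and running the emptiness test once takes
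time $\OO(g^2+\dots+g^k)=\OO(g^k)$. As tuples may repeat entries, this
tells us which nonempty sets of at most $k$ nonterminals have a common
term, and supplies one. All candidates and their terms can be read off
from this table; for the empty set, any term found will do.

There are at most $g+2^n$ candidates, and no two share a class
nonterminal. Their sizes therefore sum to at most $s=(n+1)(g+2^n)$.
Listing them, skipping each $C$ already seen, and comparing them pairwise
yields the labels and $\tau_1,\tau_2$ in time $\OO(s^2)$. The grammar
$\G_1\times\G_2$ consists of $\G\times\G$ and the at most $s^2$
alternatives $\tpl{M_1,M_2}::=x_{S_1,S_2}$ with $M_i\in S_i$, which we
write down directly. Finally, $s^2=\OO(g^k)$. For $n\le3$, we have
$s=\OO(g)$. For $4\le n\le g$, we have $(n+1)^2g^2\le4g^n$ and
$(n+1)^24^n=\OO(n^n)=\OO(g^n)$.
\end{proof}

\begin{example}
A label need not have a common term. Let $E=\{a=b\}$, $t_1=f(a,b)$, and
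$t_2=f(c,c)$. Take the grammar
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
N_1::=f(A,C)\mid f(B,C), & C::=a\mid b, & A::=a,\\
N_2::=f(D,D),            & D::=c,       & B::=b,
\end{array}
\]
in which $A$ and $B$ are auxiliary. The labels are $\{N_1\}$, $\{N_2\}$,
$S_C=\{A,B,C\}$, and $S_D=\{D\}$. Writing $x$ for $x_{S_C,S_D}$, we get
$H=\{x_{\{N_1\},\{N_2\}},\ f(x,x)\}$. Let $r_{S_C}=a$, and derive $f(x,x)$
in $\G_1$ through $f(B,C)$. Pasting may then put $b$ for the first $x$ and
$a$ for the second. The result $f(b,a)$ is not an instance of $f(x,x)$,
but it is congruent to $f(x,x)\tau_1$, which is all the proof needs.
\end{example}

\subsection{Recovering the Original Substitutions}\label{sec:orig}

Burghardt's $\tau_1,\tau_2$ are defined like ours, but from different
labels. He takes the sets $S\subseteq\NT$ that are maximal among those
having a common term, with $r_S$ such a term. The proof above applies to
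this choice too.

\begin{corollary}[Original Substitutions]\label{cor:orig}
With these labels, Thm.~\ref{thm:main} holds with the time bound
$\OO(g^2+g^{n+1})$.
\end{corollary}

\begin{proof}
Property (1) is trivial, (2) holds because $u$ is a common term of
$\nt(u)$, and (3) holds by maximality. Nothing else about labels was used,
except in bounding the time.

Each label now has the form $B\cup A$, where $A$ is a set of auxiliary
nonterminals, and $B$ is empty or consists of all class nonterminals of
one class. Take as candidates the sets of this form that have a common
term. One element of $B$ suffices for the test, so they can be read off
from $\G^k$ with $k=\max(2,n+1)$. Their number and their total size are at
most $s=(n+1)(g+1)2^n$. The time is $\OO(g^k+s^2)$ as before. We have
$s=\OO(g)$ for $n=0$, and $(n+1)^24^n=\OO(n^{n-1})=\OO(g^{n-1})$ for
$n\ge1$. Hence $s^2=\OO(g^k)$.
\end{proof}

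If distinct class nonterminals generate distinct classes, as the count in
\cite{Bur05} presupposes, then Cor.~\ref{cor:orig} does not even need the
division of $\NT$ as input. Its computation then uses only that the class
languages are disjoint. Join two distinct nonterminals if their languages
meet, and declare a minimum vertex cover of this graph auxiliary. Such a
cover has at most $n$ elements. Branching on the ends of an uncovered edge
finds one in time $\OO(2^ng^2)$, which is within the bound.

\section{Conclusions and Future Work}\label{sec:concl}

Burghardt's theorem follows from two operations on derivations. Cutting at
the variables of a generalization shows that the result grammar is
complete, and pasting congruent terms back shows that it is sound. Since
congruent terms suffice, a class nonterminal never has to be intersected
with more than one other nonterminal at a time. Larger intersections occur
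only among the auxiliary nonterminals, and the time is quadratic whenever
there are at most two of them. It would be useful to know for which
equational theories grammars with so few auxiliary nonterminals can be set
up automatically.

\begin{thebibliography}{CDG$^+$99}

\bibitem[Ant24]{Ant24}
Christian Anti\'c.
\newblock Algebraic anti-unification.
\newblock arXiv:2407.15510, 2024.

\bibitem[BH96]{BH96}
Jochen Burghardt and Birgit Heinz.
\newblock Implementing anti-unification modulo equational theory.
\newblock Arbeitspapier 1006, GMD, 1996. arXiv:1404.0953.

\bibitem[Bur05]{Bur05}
Jochen Burghardt.
\newblock $E$-generalization using grammars.
\newblock \emph{Artificial Intelligence}, 165(1):1--35, 2005.
Report version: arXiv:1403.8118.

\bibitem[Bur17]{Bur17}
Jochen Burghardt.
\newblock An improved algorithm for E-generalization.
\newblock arXiv:1709.00744, 2017.

\bibitem[CDG$^+$99]{CDG99}
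H.~Comon, M.~Dauchet, R.~Gilleron, F.~Jacquemard, D.~Lugiez, S.~Tison, and
M.~Tommasi.
\newblock \emph{Tree Automata Techniques and Applications}.
\newblock Online book, 1999.

\bibitem[CK23]{CK23}
David~M. Cerna and Temur Kutsia.
\newblock Anti-unification and generalization: A survey.
\newblock In \emph{Proc.\ IJCAI}, 2023. arXiv:2302.00277.

\bibitem[CKN$^+$23]{CKN23}
D.~Cao, R.~Kunkel, C.~Nandi, M.~Willsey, Z.~Tatlock, and N.~Polikarpova.
\newblock babble: Learning better abstractions with e-graphs and
anti-unification.
\newblock \emph{Proc.\ ACM Program.\ Lang.}, 7(POPL), 2023.
arXiv:2212.04596.

\bibitem[Hei95]{Hei95}
Birgit Heinz.
\newblock \emph{Anti-Unifikation modulo Gleichungstheorie und deren
Anwendung zur Lemmagenerierung}.
\newblock PhD thesis, TU Berlin, 1995.

\bibitem[Plo70]{Plo70}
Gordon~D. Plotkin.
\newblock A note on inductive generalization.
\newblock \emph{Machine Intelligence}, 5:153--163, 1970.

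\bibitem[Rey70]{Rey70}
John~C. Reynolds.
\newblock Transformational systems and the algebraic structure of atomic
formulas.
\newblock \emph{Machine Intelligence}, 5:135--151, 1970.

\end{thebibliography}
\end{document}
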